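\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\title{A short computation of the Harrison (co)homology of $\ell^1(\mathbb Z_+^k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{propn}[thm]{\sc Proposition}
\newtheorem{lemma}[thm]{\sc Lemma}
\theoremstyle{remark}
\newtheorem*{remstar}{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Cplx}{\mathbb C}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\HarC}{\mathcal{H}ar\mathcal{C}}
\newcommand{\HarH}{\mathcal{H}ar\mathcal{H}}
\newcommand{\tp}{\otimes}
\newcommand{\ptp}{\mathbin{\widehat{\otimes}}}
\newcommand{\bdy}{\mathsf d}
\newcommand{\sid}{\mathsf{id}}
\newcommand{\iso}{\cong}
\newcommand{\lHom}[1]{{}_{#1}\mathrm{Hom}}
\DeclareMathOperator{\Ext}{Ext}
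\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\maketitle

\begin{abstract}
Choi expressed the Harrison cohomology of $\ell^1(\Z_+^k)$, with unit-linked symmetric coefficients, as a direct sum of Hochschild cohomology groups of $\ell^1(\Z_+)$, and identified these with one-sided $\Ext$ groups. We give a short proof of his theorem, and of its counterpart in homology, by constructing two chain homotopies. No earlier computation of simplicial homology is assumed. Along the way we show that Harrison's K\"unneth formula holds for all unital commutative Banach algebras.
\end{abstract}

\section{Introduction}

The Harrison cohomology of a complex polynomial ring vanishes above degree one. For the completions $\fA_k=\ell^1(\Z_+^k)$ this fails, already when $k=1$. Choi \cite{Choi} showed that the failure is nevertheless a one-variable phenomenon. If we write $\fA_k=A_1\ptp\dots\ptp A_k$, where each $A_i$ is a copy of $\ell^1(\Z_+)$, then for every unit-linked symmetric Banach $\fA_k$-bimodule $M$ and every $n\geq1$,
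\begin{equation}\label{eq:main}
\HarH^n(\fA_k,M)\iso\bigoplus_{i=1}^k\Ext^{n-1}_{A_i}\bigl(\cH_1(A_i,A_i),M_i\bigr)\iso\bigoplus_{i=1}^k\cH^n(A_i,M_i).
\end{equation}
Here $M_i$ is $M$ with the action restricted to $A_i$.

The proof in \cite{Choi} starts from the simplicial homology of $\fA_k$. This was found by Gourdeau, Lykova and White \cite{GLW}, using a topological K\"unneth theorem and the cyclic cohomology calculations of Gourdeau, Johnson and White \cite{GJW}. Choi locates this homology in the Hodge decomposition by approximation from the polynomial ring. He then determines the module $\cH_1(\fA_k,\fA_k)$ by developing a seminormed version of K\"ahler differentials, splits the resulting complexes by the lifting property of $\ell^1$, and changes rings in $\Ext$.

We shall need none of these steps or prior results. Instead we show directly that
\begin{itemize}
\item[$(i)$] Harrison (co)homology takes projective tensor products of unital commutative Banach algebras to direct sums; and
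\item[$(ii)$] in degrees $2$ and above, the simplicial chain complex of $\ell^1(\Z_+)$ has a contracting homotopy of norm at most $2$.
\end{itemize}
Given these, \eqref{eq:main} follows from the definition of $\Ext$. Statement $(i)$ is the Banach version of a formula of Harrison \cite{Harr}, and was left open in \cite[\S4]{Choi}. Beyond the definitions and the comparison theorem for projective resolutions, the only result we take on trust is the existence of Barr's idempotent, which is what defines the Harrison summand.

\subsection*{Overview of the paper}
Section~\ref{s:prelim} fixes notation. We prove $(i)$ in Section~\ref{s:kunneth} and $(ii)$ in Section~\ref{s:split}; the two sections are independent. In Section~\ref{s:main} we deduce Theorems~\ref{t:one} and~\ref{t:main}, which are the main results of \cite{Choi} (Theorems 6.4 and 6.10 in the arXiv version).

Both constructions have antecedents. Section~\ref{s:kunneth} uses the Alexander--Whitney and shuffle maps from the Eilenberg--Zilber theorem \cite[Ch.~VIII]{MacLane}. In pure algebra the compatibility of shuffles with the Hodge decomposition, and its use in K\"unneth formulas, is well established: see \cite{Kassel} and \cite[Ch.~4]{Loday}. For the comparison of resolutions over a tensor product of Banach algebras, see \cite{GLW,Lykova}.

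The vanishing theorem behind $(ii)$ is due to \cite{GJW,GLW}. The idea of averaging over all ways of cutting a monomial comes from the cyclic homotopies of \cite{GJW} and \cite{GW}. An explicit homotopy for $\ell^1(\Z_+)$ that avoids cyclic homology was given by Farhat \cite[Ch.~7]{Farhat}. We know that chapter only through the abstract of the thesis; our operator may well agree with his, and we claim no priority for it. We include a short geometric construction so that the proof of \eqref{eq:main} is complete.

\section{Preliminaries and notation}\label{s:prelim}

\subsection{General notation and terminology}
All Banach algebras are complex, commutative and unital. A \emph{module} is a unit-linked Banach module, which we also view as a symmetric bimodule. Module maps are bounded. Isomorphisms between (co)homology groups are isomorphisms of seminormed spaces, that is, bounded linear bijections with bounded inverses. A homotopy equivalence given by bounded maps induces such isomorphisms, whether or not the groups are Hausdorff.

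We recall the following from \cite[Ch.~III]{Hel}. Let $R$ be a Banach algebra. The modules $R\ptp E$, with $E$ a Banach space, are projective, as are their direct summands. A resolution $0\leftarrow X\leftarrow P_*$ is \emph{admissible} if it has a bounded linear contracting homotopy. By the comparison theorem, a chain map of modules between two admissible projective resolutions of $X$ which lifts $\sid_X$ is a homotopy equivalence of complexes of modules. For any such resolution, $\Ext_R^*(X,M)$ is the cohomology of $\lHom{R}(P_*,M)$, and $\Tor^R_*(M,X)$ is the homology of $M\ptp_RP_*$.

\subsection{Hochschild complexes with symmetric coefficients}
For an $R$-module $M$, put $\cC_n(R,M)=M\ptp R^{\ptp n}$, with boundary
\begin{align*}
\bdy(m\tp r_1\tp\dots\tp r_n)={}&mr_1\tp r_2\tp\dots\tp r_n\\
&+\sum_{i=1}^{n-1}(-1)^i\,m\tp r_1\tp\dots\tp r_ir_{i+1}\tp\dots\tp r_n\\
&+(-1)^n\,r_nm\tp r_1\tp\dots\tp r_{n-1}.
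\end{align*}
The Hochschild cochain complex $\cC^*(R,M)$ consists of the bounded linear maps $R^{\ptp n}\to M$. We write $\cH_n$ and $\cH^n$ for the (co)homology groups. Since $M$ is symmetric, the differentials between degrees $0$ and $1$ vanish. \emph{We therefore discard degree $0$ from these complexes.}

If $U$ is a closed subalgebra of $R$ containing $1$, then $\cC_*(U,R)$ is a complex of $R$-modules, with $R$ acting on the first factor. The usual identifications $\lHom{R}(R\ptp E,M)\iso\mathcal L(E,M)$ and $M\ptp_R(R\ptp E)\iso M\ptp E$ give isomorphisms of complexes
\begin{equation}\label{eq:coeff}
\lHom{R}\bigl(\cC_*(U,R),M\bigr)\iso\cC^*(U,M),\qquad M\ptp_R\cC_*(U,R)\iso\cC_*(U,M).
\end{equation}

One trivial case will be used twice. We have $\cC_n(\Cplx,R)=R$, and the boundary leaving degree $n$ is $\sid$ for even $n$ and zero for odd $n$. Hence
\begin{equation}\label{eq:trivial}
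x\mapsto x\tp1\quad\text{is a contracting homotopy of $\cC_*(\Cplx,R)$ by $R$-module maps.}
\end{equation}

\subsection{Harrison homology and cohomology}
The \emph{shuffle product} $x*y$ of $x=x_1\tp\dots\tp x_p$ and $y=y_1\tp\dots\tp y_q$ is the sum of all interleavings of the two lists that preserve the order within each, every term carrying the sign of the permutation involved.

Let $e_n\in\mathbb QS_n$ be the first idempotent of the Hodge decomposition, written $e_n(1)$ in \cite{GS,Choi}. It acts on $n$-fold tensors by a linear combination of permutations, and so acts boundedly on the last $n$ factors of $\cC_n(R,M)$.

\begin{thm}[Barr \cite{Barr}; see also \cite{GS}]\label{t:barr}
We have $e_1=\sid$. For a commutative algebra and symmetric coefficients, $\bdy e_n=e_{n-1}\bdy$. If $x$ and $y$ are tensors of lengths $p,q\geq1$, then $e_{p+q}(x*y)=0$.
\end{thm}

These algebraic identities pass to projective tensor products by continuity. We write $e$ for the chain projection $(e_n)$. The \emph{Harrison complexes} are
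\[
\HarC_*(R,M)=e\,\cC_*(R,M),\qquad \HarC^*(R,M)=\{\psi\in\cC^*(R,M):\psi e=\psi\},
\]
and their (co)homology groups are denoted by $\HarH_n$ and $\HarH^n$. The isomorphisms \eqref{eq:coeff} respect permutations, so they hold for the Harrison complexes too.

\section{A K\"unneth formula for Harrison (co)homology}\label{s:kunneth}

Let $U$ and $V$ be unital commutative Banach algebras, viewed as subalgebras of $R=U\ptp V$. The inclusions induce a chain map
\[
J:\cC_*(U,R)\oplus\cC_*(V,R)\to\cC_*(R,R).
\]
In the other direction, for $r\in R$, $u_i\in U$ and $v_i\in V$ we put
\[
P(r\tp u_1v_1\tp\dots\tp u_nv_n)=
\begin{pmatrix}rv_1\cdots v_n\tp u_1\tp\dots\tp u_n\\ ru_1\cdots u_n\tp v_1\tp\dots\tp v_n\end{pmatrix}.
\]
This expression is bounded and multilinear, so it defines an $R$-module map. Both $J$ and $P$ commute with each term of $\bdy$ and with permutations. They therefore restrict to chain maps between the Harrison complexes.

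\begin{thm}\label{t:kunneth}
The maps $J$ and $P$ are mutually inverse homotopy equivalences between the complexes of $R$-modules
\[
\HarC_*(U,R)\oplus\HarC_*(V,R)\quad\text{and}\quad\HarC_*(R,R).
\]
Consequently, for every $R$-module $M$ and every $n\geq1$,
\begin{align*}
\HarH^n(U\ptp V,M)&\iso\HarH^n(U,M)\oplus\HarH^n(V,M),\\
\HarH_n(U\ptp V,M)&\iso\HarH_n(U,M)\oplus\HarH_n(V,M).
\end{align*}
\end{thm}

The idea is that the identity on $\cC_*(R,R)$ is homotopic to a map which, in degree $n$, is a sum of $n+1$ shuffle products. The projection $e$ kills all of these except the first and the last, whose sum is $JP$.

\begin{proof}
We use the bar complex $\beta_n=R^{\ptp(n+2)}$, $n\geq0$, on which $R$ acts through the two outer factors. Number the tensor signs in $r_0\tp\dots\tp r_{n+1}$ from $0$ to $n$. The boundary is $\bdy'=\sum_{i=0}^n(-1)^i\partial_i$, where $\partial_i$ replaces the $i$th sign by multiplication; on $\beta_0$ we put $\bdy'=0$. The map $\sigma(x)=1\tp x$ satisfies $\bdy'\sigma+\sigma\bdy'=\sid$ in positive degrees.

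Extend the shuffle product to $\beta_*$ by
\[
(r\tp x\tp r')*(t\tp y\tp t')=rt\tp(x*y)\tp r't'.
\]
It obeys the classical Leibniz rule
\begin{equation}\label{eq:leibniz}
\bdy'(\xi*\eta)=\bdy'\xi*\eta+(-1)^p\,\xi*\bdy'\eta\qquad(\xi\in\beta_p).
\end{equation}
Indeed, the terms on the left in which an entry of $x$ is multiplied by an entry of $y$ cancel in pairs, because $R$ is commutative and exchanging these two entries reverses the sign of the shuffle. The remaining terms are those on the right.

\medskip\noindent{\bf Step 1: separating the variables.}
Let $\mathbf u=u_0\tp\dots\tp u_{n+1}$ and $\mathbf v=v_0\tp\dots\tp v_{n+1}$, with $u_i\in U$ and $v_i\in V$. For nonempty $I\subseteq\{0,\dots,n\}$, let $\mathbf u(I)$ be obtained from $\mathbf u$ by keeping the tensor signs numbered by $I$ and replacing the others by multiplication; define $\mathbf v(I)$ likewise. Put
\begin{equation}\label{eq:F}
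F(u_0v_0\tp\dots\tp u_{n+1}v_{n+1})=\sum_{p=0}^n\mathbf u(0,\dots,p)*\mathbf v(p,\dots,n).
\end{equation}
The right-hand side is bounded and multilinear in the $u_i$ and $v_i$. It defines a bimodule map $F:\beta_n\to\beta_n$, which is the identity when $n=0$.

We check that $F$ is a chain map. By \eqref{eq:leibniz}, the boundary of \eqref{eq:F} is
\begin{multline*}
\sum_{p=1}^n\sum_{i=0}^p(-1)^i\,\mathbf u(0,\dots,\hat\imath,\dots,p)*\mathbf v(p,\dots,n)\\
+\sum_{p=0}^{n-1}\sum_{i=p}^n(-1)^i\,\mathbf u(0,\dots,p)*\mathbf v(p,\dots,\hat\imath,\dots,n),
\end{multline*}
where a hat marks an omitted index. The terms with $i=p$ in the first sum cancel those with $i=p$ in the second, after shifting $p$ by one. For fixed $i$, the terms with $p\neq i$ add up to $(-1)^iF\partial_i$ of the original tensor. Thus $\bdy'F=F\bdy'$.

\medskip\noindent{\bf Step 2: $F$ is homotopic to the identity.}
We construct bimodule maps $H_n:\beta_n\to\beta_{n+1}$ such that
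\begin{equation}\label{eq:H}
\sid-F=\bdy'H_n+H_{n-1}\bdy'\quad\text{on }\beta_n,
\end{equation}
starting with $H_{-1}=H_0=0$. Suppose \eqref{eq:H} holds in degree $n-1$. Then the bimodule map $G=\sid-F-H_{n-1}\bdy'$ on $\beta_n$ satisfies $\bdy'G=0$, so that $\bdy'\sigma G=G$. The bounded map
\[
H_n(r\tp x\tp r')=r\cdot\sigma G(1\tp x\tp1)\cdot r'
\]
therefore satisfies $\bdy'H_n=G$, as required.

\medskip\noindent{\bf Step 3: passing to Harrison chains.}
The formula $\mu(r\tp x\tp r')=r'r\tp x$ defines a surjective chain map $\beta_*\to\cC_*(R,R)$, taken to be zero in degree $0$. Each bimodule map $T:\beta_n\to\beta_m$, with $m,n\geq1$, induces a module map $\overline T(r\tp x)=r\cdot\mu T(1\tp x\tp1)$, and $\overline T\mu=\mu T$. Hence \eqref{eq:H} gives
\[
\sid-\overline F=\bdy\overline H+\overline H\bdy\quad\text{on }\cC_*(R,R),
\]
where $\overline F(r\tp u_1v_1\tp\dots\tp u_nv_n)$ is equal to
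\[
\sum_{p=0}^n r\,v_1\cdots v_p\,u_{p+1}\cdots u_n\tp\bigl((u_1\tp\dots\tp u_p)*(v_{p+1}\tp\dots\tp v_n)\bigr).
\]
By Theorem~\ref{t:barr}, $e$ kills the terms with $0<p<n$. The terms with $p=0$ and $p=n$ add up to $JP$. So $e\overline F=eJP=JPe$, and on Harrison chains
\[
\sid-JP=\bdy(e\overline H)+(e\overline H)\bdy.
\]

Now view $PJ$ as a $2\times2$ matrix. Its diagonal entries are identity maps. Its other two entries are given by
\[
r\tp w_1\tp\dots\tp w_n\mapsto rw_1\cdots w_n\tp1\tp\dots\tp1,
\]
so they factor, as chain maps of $R$-modules, through $\cC_*(\Cplx,R)$. By \eqref{eq:trivial} they are null-homotopic. Composing the homotopies with $e$ shows that $PJ$ is homotopic to $\sid$ on Harrison chains.

This proves the first assertion. The second follows on applying $\lHom{R}(-,M)$ and $M\ptp_R-$, and using \eqref{eq:coeff}.
\end{proof}

\section{Splitting the simplicial chain complex of $\ell^1(\Z_+)$}\label{s:split}

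For the rest of the paper $A=\ell^1(\Z_+)$, with generator $z$. The space $\cC_n(A,A)$ is the $\ell^1$-space whose basis consists of the monomials $z^{a_0}\tp\dots\tp z^{a_n}$, and $\bdy$ preserves the total degree $N=a_0+\dots+a_n$. We picture such a monomial as a circle of length $N$ cut into $n+1$ arcs. The homotopy will make one more cut, at a uniformly chosen point, and add a correction when that point falls in the last arc.

To keep track of signs we unroll the circle. Consider the vector space with basis the nondecreasing tuples of integers $x=(x_0,\dots,x_n)$, including the empty tuple, and with boundary $\partial x=\sum_j(-1)^j(x_0,\dots,\widehat{x_j},\dots,x_n)$. For $p\in\Z$ define the cone operator
\[
\kappa_px=(-1)^i(x_0,\dots,x_{i-1},p,x_i,\dots,x_n),\qquad i=\#\{j:x_j<p\}.
\]
Put $\kappa_{p,q}=\kappa_p\kappa_q$ if $p\neq q$, and $\kappa_{p,p}=0$. Then
\begin{equation}\label{eq:cone}
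\partial\kappa_p+\kappa_p\partial=\sid,\qquad\partial\kappa_{p,q}-\kappa_{p,q}\partial=\kappa_q-\kappa_p.
\end{equation}
For the first identity, deleting the inserted entry returns $x$, while deleting any $x_j$ before or after the insertion gives the same tuple with opposite signs. The second is trivial if $p=q$, and otherwise follows by using the first twice.

\begin{propn}\label{p:split}
There are linear maps $s_n:\cC_n(A,A)\to\cC_{n+1}(A,A)$, $n\geq1$, such that $\|s_n\|\leq2$ and
\begin{equation}\label{eq:split}
\bdy s_n+s_{n-1}\bdy=\sid\qquad(n\geq2).
\end{equation}
\end{propn}

\begin{proof}
It suffices to define $s_n$, and to check both assertions, on monomials of each total degree $N$. For $N=0$ we use \eqref{eq:trivial}, so fix $N\geq1$.

Call a nondecreasing tuple $x=(x_0,\dots,x_n)$ \emph{short} if $x_n-x_0\leq N$, and in that case put
\[
\pi x=z^{N-(x_n-x_0)}\tp z^{x_1-x_0}\tp\dots\tp z^{x_n-x_{n-1}}.
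\]
Every monomial of total degree $N$ is $\pi x$ for a short tuple $x$, which is unique up to translation. Deleting $x_j$ corresponds to the $j$th term of $\bdy$, so $\pi\partial=\bdy\pi$.

Let $x$ be short, with $n\geq1$. Write $x'=(x_0,\dots,x_{n-1})$, and let $p$ and $q$ be obtained by rounding $x_n$ and $x_{n-1}$, respectively, down to multiples of $N$. Define
\[
hx=\kappa_px-(-1)^n\kappa_{p,q}x'.
\]
Only short tuples occur here. For the first term this holds because $x_n-N<p\leq x_n$. If the second term is nonzero, then $p=q+N$ and $q\leq x_n-N\leq x_0\leq x_{n-1}<p$, so all its entries lie in $[q,p]$.

\medskip\noindent{\bf Claim.} If $x$ is short and $n\geq2$, then $(\partial h+h\partial)x=x$.

\medskip
Write $x''=(x_0,\dots,x_{n-2})$, and let $r$ be $x_{n-2}$ rounded down to a multiple of $N$. When $h$ is applied to the faces of $x$, the pair of rounded values is $(p,q)$, with two exceptions: it is $(p,r)$ for the face omitting $x_{n-1}$, and $(q,r)$ for the face omitting $x_n$. Therefore
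\begin{align*}
h\partial x={}&\kappa_p\partial x+(-1)^n(\kappa_q-\kappa_p)x'\\
&+(-1)^n\kappa_{p,q}\partial x'+(\kappa_{p,q}-\kappa_{p,r}+\kappa_{q,r})x'',
\end{align*}
the two lines coming from the two terms of $h$. Adding $\partial hx$ and using \eqref{eq:cone}, we get
\[
(\partial h+h\partial)x=x+(\kappa_{p,q}-\kappa_{p,r}+\kappa_{q,r})x''.
\]
Since $x$ is short, $r\leq q\leq p\leq r+N$. These are multiples of $N$, so $p=q$ or $q=r$. In either case the last bracket vanishes, which proves the claim.

\medskip
Write $x+t$ for the translate of $x$ by $t\in\Z$. Since $h$ commutes with translation by $N$, the chain $\pi h(x+t)$ depends only on $t$ modulo $N$. Hence
\[
s_n(\pi x)=\frac1N\sum_{t=0}^{N-1}\pi h(x+t)
\]
is well defined. It is an average of chains of norm at most $2$. Finally, for $n\geq2$,
\[
(\bdy s_n+s_{n-1}\bdy)\pi x=\frac1N\sum_{t=0}^{N-1}\pi(\partial h+h\partial)(x+t)=\pi x.\qedhere
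\]
\end{proof}

\begin{remstar}
Abbreviating $z^{a_0}\tp\dots\tp z^{a_n}$ to $[a_0,\dots,a_n]$, we have for $N\geq1$
\begin{align*}
s_n[a_0,\dots,a_n]={}&\frac1N\sum_{i=0}^n(-1)^i\sum_{j=0}^{a_i-1}[a_0,\dots,a_{i-1},a_i-j,j,a_{i+1},\dots,a_n]\\
&+\frac1N\sum_{j=0}^{a_n-1}[0,a_0+j,a_1,\dots,a_{n-1},a_n-j].
\end{align*}
Up to conventions, the first line is the operator used modulo cyclic equivalence in \cite{GW}, following \cite{GJW}. With the second line added, the homotopy identity holds exactly, and so the Connes--Tzygan sequence is not needed.
\end{remstar}

\section{Harrison (co)homology via $\Ext$ and $\Tor$}\label{s:main}

\begin{thm}\label{t:one}
The space $\cH_1(A,A)$ is a Banach $A$-module. Let $M$ be a unit-linked symmetric Banach $A$-bimodule, and let $n\geq1$. There are isomorphisms of seminormed spaces
\begin{align*}
\HarH^n(A,M)&\iso\cH^n(A,M)\iso\Ext_A^{n-1}\bigl(\cH_1(A,A),M\bigr),\\
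\HarH_n(A,M)&\iso\cH_n(A,M)\iso\Tor^A_{n-1}\bigl(M,\cH_1(A,A)\bigr),
\end{align*}
the first in each row being induced by the inclusion of the Harrison complex.
\end{thm}

\begin{proof}
Write $\cC_n=\cC_n(A,A)$ and $\Omega=\cH_1(A,A)=\cC_1/\bdy\cC_2$, with quotient map $\varepsilon$. By \eqref{eq:split} we have $\bdy s_1\bdy=\bdy$ on $\cC_2$. Thus $\bdy s_1$ is a bounded projection of $\cC_1$ onto the submodule $\bdy\cC_2$. This submodule is therefore closed, and $\Omega$ is a Banach module.

The map $\sid-\bdy s_1$ vanishes on $\bdy\cC_2$, so it equals $s_0\varepsilon$ for a bounded linear map $s_0:\Omega\to\cC_1$, and $\varepsilon s_0=\sid$. Hence $(s_n)_{n\geq0}$ contracts the complex
\[
0\longleftarrow\Omega\overset{\varepsilon}{\longleftarrow}\cC_1\overset{\bdy}{\longleftarrow}\cC_2\overset{\bdy}{\longleftarrow}\cdots,
\]
which is thus an admissible projective resolution of $\Omega$. By \eqref{eq:coeff}, this gives the second isomorphism in each row.

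Since $e_1=\sid$, the complex $0\leftarrow\Omega\leftarrow e\cC_1\leftarrow e\cC_2\leftarrow\cdots$ is a direct summand of this resolution, and so is also an admissible projective resolution of $\Omega$. By the comparison theorem, the inclusion $e\cC_*\to\cC_*$ and the projection $e:\cC_*\to e\cC_*$ are homotopy equivalences of complexes of $A$-modules. Applying $\lHom{A}(-,M)$ to the projection, and $M\ptp_A-$ to the inclusion, gives the first isomorphism in each row.
\end{proof}

\begin{thm}\label{t:main}
Let $k\geq1$, and identify $\fA_k=\ell^1(\Z_+^k)$ with $A_1\ptp\dots\ptp A_k$, where each $A_i$ is a copy of $A$. Let $M$ be a unit-linked symmetric Banach $\fA_k$-bimodule, and let $M_i$ be its restriction to $A_i$. For every $n\geq1$ there are isomorphisms of seminormed spaces
\begin{align*}
\HarH^n(\fA_k,M)&\iso\bigoplus_{i=1}^k\Ext_{A_i}^{n-1}\bigl(\cH_1(A_i,A_i),M_i\bigr)\iso\bigoplus_{i=1}^k\cH^n(A_i,M_i),\\
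\HarH_n(\fA_k,M)&\iso\bigoplus_{i=1}^k\Tor^{A_i}_{n-1}\bigl(M_i,\cH_1(A_i,A_i)\bigr)\iso\bigoplus_{i=1}^k\cH_n(A_i,M_i).
\end{align*}
\end{thm}

\begin{proof}
By Theorem~\ref{t:kunneth} and induction on $k$, the two groups on the left are isomorphic to $\bigoplus_i\HarH^n(A_i,M_i)$ and $\bigoplus_i\HarH_n(A_i,M_i)$ respectively. Now apply Theorem~\ref{t:one} to each summand.
\end{proof}

\begin{remstar}
The proof identifies the isomorphism $\HarH^n(\fA_k,M)\to\bigoplus_i\cH^n(A_i,M_i)$: it restricts a cocycle to each of the subalgebras $A_1,\dots,A_k$.
\end{remstar}

\end{document}
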